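\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\fro}[1]{\lVert #1\rVert_{\rm F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hits}{\mathsf{Hits}}
\newcommand{\Thin}{\mathsf{Thin}}

\title{Optimal Sampling from Powers of Positive-Semidefinite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given entry access to an $n\times n$ positive-semidefinite (psd) matrix $A$, we want to sample an index $i$ with probability proportional to $(A^p)_{ii}$. The case $p=2$ is length-squared sampling, which Bhattacharjee, Epperly, Musco, and Tian recently solved with $O(n)$ expected queries. We determine the query exponent for every real $p>1$.

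For each integer $p\ge2$ we give an exact sampler with $O(n^{2-2/p})$ expected queries, and a matching lower bound. If an inverse-polynomial error in total variation is allowed, the running time obeys the same bound. For each non-integer $p$ we show that $n^{2-o(1)}$ adaptive queries are necessary, even for well-conditioned correlation matrices. As an application, we estimate integer Schatten norms of psd matrices to relative error with optimal dependence on $n$.
\end{abstract}

\section{Introduction}

A large kernel matrix is often available only through its entries, each of which costs one kernel evaluation. Sublinear algorithms for such matrices depend on sampling the important columns without reading the others. The classical choice is the length-squared distribution \cite{FKV04}, which weights each column by its squared norm. Bhattacharjee, Epperly, Musco, and Tian \cite{BEMT26} proved that for a psd matrix $A\in\R^{n\times n}$ this distribution can be sampled exactly with $O(n)$ expected queries, and that this is optimal.

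Their theorem concerns one member of the family of \emph{power distributions}
\begin{equation}
  \pi_p(i)=\frac{(A^p)_{ii}}{\tr(A^p)},\qquad i\in[n].
\end{equation}
Thus $\pi_p$ is the length-squared distribution of $A^{p/2}$. At $p=1$ it is diagonal sampling, and as $p\to\infty$ it converges to the leverage score distribution of the top eigenspace.

The rejection sampler of \cite{BEMT26} uses the fact that $(A^2)_{ii}$ is a sum of nonnegative terms, each depending on one entry. For $p\ge3$, the weight $(A^p)_{ii}$ is a signed sum over closed walks, and it depends on the whole matrix. We ask for which $p$ sublinear sampling remains possible, and at what cost.

\subsection{Our Results}

Our main theorem extends the sampler of \cite{BEMT26} to all integer powers, with no further assumption on the matrix and no logarithmic loss.

\begin{theorem}[Sublinear power sampling]\label{thm:main}
Fix an integer $p\ge2$, and let $A\in\R^{n\times n}$ be nonzero and psd.
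\begin{enumerate}
\item[(i)] One can sample exactly from $\pi_p$ with $O(n^{2-2/p})$ expected entry queries, in expected polynomial time.
\item[(ii)] For any fixed $C>0$, one can sample within total variation distance $n^{-C}$ of $\pi_p$ with $O(n^{2-2/p})$ expected entry queries and arithmetic operations.
\end{enumerate}
\end{theorem}

The case $p=2$ is Theorem 1 of \cite{BEMT26}; we prove the cases $p\ge3$. For example, an exact length-squared sample from $A^q$ costs $O(n^{2-1/q})$ queries to $A$, for each integer $q\ge1$.

\smallskip
\noindent\textbf{Optimality.}
Theorem~\ref{thm:opt} shows that $\Omega(n^{2-2/p})$ queries are necessary, even for constant total variation error. It also shows that repeating our sampler is an optimal way to draw $m\le n^{1/p}$ exact samples.

\smallskip
\noindent\textbf{Non-integer powers.}
One might expect the exponent $2-2/p$ to hold for all real $p\ge2$, and $O(n)$ queries to suffice between $p=1$ and $p=2$. In fact, only integer powers admit a polynomial saving over reading the matrix.

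\begin{theorem}[Non-integer powers]\label{thm:nonint}
Fix a non-integer $p>0$ and any $\eta>0$. For large $n$, every algorithm that samples within total variation distance $n^{-\eta}$ of $\pi_p$ makes more than $n^{2-\eta}$ expected queries on some input. This holds even if $A$ is promised to have unit diagonal and spectrum in $[1/2,3/2]$.
\end{theorem}

\noindent\textbf{Schatten norm estimation.}
For integer $p\ge3$, we approximate $\tr(A^p)$ to relative error $\epsilon$ in expected time $O(n^{2-2/p}/\epsilon^2)$ (Theorem~\ref{thm:schatten}). The dependence on $n$ is optimal. The corresponding bound for the Frobenius norm is in \cite{BEMT26}.

\smallskip
\noindent\textbf{What remains open.}
For $p\ge3$ we do not obtain exactness and $O(n^{2-2/p})$ \emph{arithmetic} operations at the same time, as \cite{BEMT26} do for $p=2$. We also do not determine the $o(1)$ term for non-integer powers.

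\subsection{Related Work}

The closest work is \cite{BEMT26}, whose sampler we use as a subroutine. Its $\ell_p$ extension concerns the entrywise powers $|A_{ij}|^p$, where no cancellation occurs. Sublinear algorithms are also known for psd low-rank approximation \cite{MW17,BCW20} and, given the column norms, for eigenvalue approximation to additive error $\epsilon\fro A$ \cite{SW25,MWW26}. Schatten norms have been estimated from entries for incoherent low-rank matrices \cite{KO19} and tested for bounded-entry matrices \cite{BLWZ19}. We know of no earlier $o(n^2)$-query sampler for $\pi_p$ with $p>2$.

Our algorithm borrows several ideas: repeated random sparsification of iterates \cite{LW17}, precision sampling \cite{AKO11}, dyadic search for heavy items \cite{CM05}, Bernoulli factories \cite{NP05,LDL14,Hub16}, and the correction of an approximate sampler by a rare brute-force step \cite{GLMP24}. The hard instance for integer $p$ is the planted all-ones block of \cite{MW17,BEMT26}.

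Theorem~\ref{thm:nonint} has an analogue in the streaming model, where Li and Woodruff \cite{LW16} separated even integers from other Schatten exponents. Cycles were used for non-adaptive entry-query lower bounds in \cite{BCJ20}. Our lower bound also uses a cycle, and most of its proof is devoted to adaptivity.

\subsection{Notation and Access Model}

We write $\norm\cdot$ for the Euclidean and spectral norms, $\norm\cdot_p$ for the Schatten $p$-norm, $a_j$ for the $j$th column of $A$, and $h_j=\norm{a_j}^2$. Algorithms query entries adaptively. \emph{Cost} counts queries and real arithmetic operations, including draws of standard random variables. We read the diagonal first and ignore indices with $A_{jj}=0$, whose columns vanish.

Constants may depend on $p$, and $n$ is large. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-K}$, where $K$ can be any constant; its choice affects costs only by constant factors.

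\section{Fast Power Sampling}\label{sec:alg}

Fix an integer $p\ge3$ and set
\[
 r=p-2,\qquad \beta=\frac p{p-1},\qquad N=n^{1-2/p},\qquad Q=nN,\qquad f(u)=u^\top A^ru.
\]
Our budget is $O(Q)$. Call $A$ \emph{normalized} if $\norm A_p\le1$. By H\"older's inequality, a normalized matrix satisfies
\begin{equation}\label{eq:normalized}
 \norm A\le1,\qquad \tr A\le\sqrt Q,\qquad \sum_jh_j\le N,\qquad h_j\le A_{jj}\le1.
\end{equation}

The plan is to draw length-squared samples and thin them in proportion to
\[
 g_i=(A^p)_{ii}/h_i=f(a_i/\norm{a_i}).
\]
About $N$ samples suffice, and we can afford to read their columns. Two difficulties remain. We cannot afford to estimate $g_i$ for each sample separately. Also, we know the upper bound $\norm A_p^r$ on the $g_i$ only through an estimate that fails with constant probability. Section~\ref{sec:thin} handles the first difficulty and Section~\ref{sec:sampler} the second.

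We use two known tools.

\begin{fact}[Poissonized form of \cite{BEMT26}]\label{fact:hits}
For $t>0$, a procedure $\Hits(t)$ lists each index $j$ an independent $\mathrm{Poisson}(th_j)$ number of times and reads the listed columns. Its expected cost is $O(1+t\,\chi(A))$, where
\[
 \chi(A)=(\tr A)^2+n\fro A^2\le2Q\norm A_p^2 .
\]
\end{fact}

Indeed, draw $\mathrm{Poisson}(t(\tr A)^2)$ pairs $(i,j)$ with probabilities $A_{ii}A_{jj}/(\tr A)^2$, and list $j$ with probability $A_{ij}^2/(A_{ii}A_{jj})$. We call the listed items \emph{hits}.

\begin{fact}[Linear Bernoulli factory; {\cite[Theorem 1]{Hub16}}]\label{fact:factory}
Given $C\ge1$, $\delta>0$, and a coin of unknown bias $q$ with $Cq\le1-\delta$, one can flip a coin of bias exactly $Cq$ using $O(C/\delta)$ expected flips and operations.
\end{fact}

Each subroutine below has an \emph{ideal version}: whenever a high-probability event in its analysis fails, the computation is completed correctly at no charge. The real and ideal versions agree w.h.p. Expected costs, and the output laws in Lemmas~\ref{lem:thin} and~\ref{lem:scale}, refer to the ideal versions. We account for the discrepancy in the proof of Theorem~\ref{thm:main}(ii).

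\subsection{Thinning Length-Squared Samples}\label{sec:thin}

The key estimate is that one quadratic form can be evaluated at a cost polynomially \emph{below} the budget. It is proved in Appendix~\ref{app:quad}.

\begin{lemma}[Quadratic forms]\label{lem:quad}
There is $c=c(p)\in(0,1)$ such that the following hold for normalized $A$ and any given $u\in\R^n$.
\begin{enumerate}
\item[(a)] Given $F>0$ with $F\ge f(u)$, one can compute an unbiased estimate $\hat f$ of $f(u)$ such that $|\hat f|\le n^{O(1)}F$ always and $|\hat f-f(u)|\le F/100$ w.h.p. The exponent $O(1)$ depends only on $p$. The expected cost is
\begin{equation}\label{eq:quadcost}
 O\Bigl(n^{-c}Q\max\bigl\{1,\norm u^2/(NF)\bigr\}^{\beta}\Bigr).
\end{equation}
\item[(b)] Given $\theta\ge0$, a search either certifies $f(u)<\theta$ or returns $F\ge\theta$ with $F/5\le f(u)\le F$, w.h.p. Its expected cost is \eqref{eq:quadcost} with $\max\{f(u),\theta\}$ in place of $F$. The search with floor $\theta$ is the search with floor $0$, possibly interrupted.
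\end{enumerate}
\end{lemma}

Define the random \emph{mark} $Y_i$ of an index $i$ as follows. Apply (b) to $a_i/\norm{a_i}$ with $\theta=0$, and then apply (a) afresh with the returned $F$. The result is unbiased, bounded by $n^{O(1)}g_i$, and w.h.p.\ within $g_i/20$ of $g_i$. Conditioning on the last event changes its mean by at most $n^{O(1)-K}g_i$. An atom of mass $n^{O(1)-K}$ at $g_i/2$ or $2g_i$ restores the mean. We may therefore take the ideal mark to satisfy
\[
 g_i/2\le Y_i\le2g_i,\qquad \E Y_i=g_i .
\]
Let $\nu$ be the measure on pairs $(i,y)$ given by $\nu(i,dy)=h_i\Pr[Y_i\in dy]$. Then
\begin{equation}\label{eq:marks}
 \int y\,\nu(i,dy)=(A^p)_{ii}.
\end{equation}

\begin{lemma}[Thinning]\label{lem:thin}
Let $A$ be normalized, $R>0$, and $0<T\le(2n)^p$. A procedure $\Thin(R,T)$ returns a Poisson process of pairs $(i,y)$ with intensity $T\min\{y,R\}\,\nu$. Its expected cost is
\[
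 O\bigl(RT\chi(A)+(1+T)^3n^{-c/2}Q\bigr).
\]
\end{lemma}

\begin{proof}
Run $\Hits(RT)$. Give each hit an independent mark $Y$ and an independent threshold $E$, uniform on $[0,R]$. The hits with $E\le Y$ form the required process. We must find them while computing few marks. Note that the pairs $(i,E)$ have intensity $Th_i\,dE$ on $[0,R]$.

Hits with $E>2$ are discarded, since $g_i\le1$. To \emph{examine} any other hit, compute its mark, but interrupt the search at floor $E/2$. If the search certifies $g_i<E/2$, then $Y<E$ and the hit is discarded. An examination costs $O(n^{-c}Q(1+(N\max\{g_i,E\})^{-\beta}))$.

\emph{Small thresholds.} We examine every hit with $E\le1/N$. Their expected number is at most $T$. The sequence $(A^k)_{ii}$ is log-convex in $k$, so $g_i\ge(h_i/A_{ii})^r$. H\"older's inequality and \eqref{eq:normalized} give
\[
 \sum_ih_i\int_0^\infty\frac{dE}{\max\{g_i,E\}^{\beta}}
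 =p\sum_ih_ig_i^{-1/(p-1)}
 \le p\Bigl(\sum_ih_i\Bigr)^{\frac1{p-1}}(\tr A)^{\frac r{p-1}}\le pN^\beta .
\]
So these examinations cost $O(Tn^{-c}Q)$ in expectation.

\emph{Large thresholds.} To each hit $\ell=(i,E)$ with $1/N<E\le2$ attach the vector $z_\ell=a_i/\sqrt{h_iE}$. The hit can be kept only if $f(z_\ell)=g_i/E\ge1/2$. We have
\begin{equation}\label{eq:VW}
 \E\sum_\ell f(z_\ell)\le T\log(2N),\qquad
 \sum_\ell\norm{z_\ell}^2=O((1+T)N\log n)\quad\text{w.h.p.}
\end{equation}
The second estimate is a Chernoff bound for a Poisson sum with terms at most $N$ and mean at most $TN\log(2N)$.

Place these hits at the leaves of a balanced binary tree, which has depth $O(\log n)$ w.h.p. Draw independent standard Gaussians $\gamma_\ell$. For each node, with leaf set $S$, compute $u_S=\sum_{\ell\in S}\gamma_\ell z_\ell$. Done from the bottom up, this costs $O(n)$ per hit.

Set $\zeta=n^{-c/6}$. Starting at the root, apply Lemma~\ref{lem:quad}(b) to $u_S$ with floor $\zeta$. If it certifies $f(u_S)<\zeta$, prune the node. Otherwise visit its children, or examine the hit if the node is a leaf.

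Suppose $\ell\in S$ and $f(z_\ell)\ge1/2$. The component of $A^{r/2}u_S$ along $A^{r/2}z_\ell$ is Gaussian with variance at least $1/2$, so $\Pr[f(u_S)<\zeta]=O(\sqrt\zeta)$. Thus $\ell$ is missed with probability $O(\sqrt\zeta\log n)$. A constant number of independent repetitions finds all such hits w.h.p. Each hit is examined at most once.

A visited node that is not pruned has $f(u_S)\ge\zeta/5$. Given the hits, $\E f(u_S)=\sum_{\ell\in S}f(z_\ell)$. By Markov's inequality and \eqref{eq:VW}, the expected number of visited nodes is $O(1+T\log^2n/\zeta)$. By \eqref{eq:VW} and Gaussian concentration, all nodes satisfy $\norm{u_S}^2=O((1+T)N\log^2n)$ w.h.p. Each visit, including a possible examination, therefore costs
\[
 O\bigl(n^{-c}Q((1+T)\log^2n/\zeta)^\beta\bigr).
\]
Since $1+\beta\le5/2$, the product of the last two bounds is $O((1+T)^3n^{-c/2}Q)$.
\end{proof}

\subsection{The Sampler}\label{sec:sampler}

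Write $\lambda=\norm A_p$, $Z=\lambda^p$, and $Z(R)=\int\min\{y,R\}\,d\nu$. All marks are at most $B=2\lambda^r$. By \eqref{eq:marks},
\begin{equation}\label{eq:ZR}
 Z\min\{1,R/B\}\le Z(R)\le Z .
\end{equation}

\begin{lemma}[Finding the scale]\label{lem:scale}
Each of the following has expected cost $O(Q)$.
\begin{enumerate}
\item[(a)] Rescaling a nonzero psd matrix so that $1/\log^2n\le\lambda\le1$.
\item[(b)] After this rescaling, drawing $L\in[1/(2n),1]$ with $\E(L/\lambda)^p=O(1)$ and $\E(\lambda/L)^{4p}=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Scale to $\tr A=1$, so that $\lambda\le1$. Let $T$ be a large constant times $\log n$. While $\tr A\le\sqrt Q/\log^2n$, run $\Thin(2,T)$. Stop if it returns more than $3^{-p}T$ points, and otherwise replace $A$ by $2A$.

The number of points is $\mathrm{Poisson}(T\lambda^p)$. So, w.h.p., we double only if $\lambda\le1/2$, and stop early only if $\lambda\ge1/4$. If the loop runs out, then $\lambda\ge\tr A/\sqrt Q\ge1/\log^2n$. This proves correctness.

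In every call, H\"older's inequality gives $\fro A^2\le(\tr A)^{r/(p-1)}$, and this bound is at most $N/\log n$. Summing geometrically, the values $T\chi(A)$ total $O(Q)$. The other terms from Lemma~\ref{lem:thin} total $o(Q)$.

(b) For $\ell=1,\frac12,\frac14,\dots$, run $\Thin(2\ell^r,\ell^{-p})$. Let $L$ be the first $\ell$ at which at least two points are returned or $\ell\le1/n$. By \eqref{eq:ZR}, the mean number of points is at most $(\lambda/\ell)^p$, and it is at least $(\lambda/\ell)^2$ if $\ell\le\lambda$. Hence
\[
 \Pr[L=\ell]\le(\lambda/\ell)^{2p}\quad(\ell>\lambda),\qquad
 \Pr[L\le\ell]\le2e^{-\lambda^2/(8\ell^2)}\quad(\ell\le\lambda/2).
\]
The moment bounds follow. Level $\ell$, if reached, costs $O(Q\lambda^2/\ell^2+\ell^{-3p}n^{-c/2}Q)$ in expectation. The same tail bound gives total cost $O(Q)$.
\end{proof}

An \emph{envelope} is a fresh copy of $R=C_0L^r$, where the constant $C_0$ is chosen so that
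\begin{equation}\label{eq:envelope}
 \E[B/R]\le1/4,\qquad \E R=O(\lambda^r).
\end{equation}
An envelope may be smaller than $B$, in which case large marks are undersampled. We remove this bias with a Bernoulli factory. For fixed $T$, define
\[
 \alpha(R)=\frac{1-e^{-TZ(R)}}{TZ(R)},\qquad
 \bar\alpha=\E\alpha(R),\qquad
 \phi(y)=\frac{\E[\alpha(R)\min\{1,R/y\}]}{\bar\alpha}.
\]
The algorithm never computes these quantities. It only flips coins whose biases are functions of them.

\begin{algorithm}[ht]
\caption{Power sampling}\label{alg:main}
\begin{algorithmic}[1]
\Require Nonzero psd matrix $A$ and integer $p\ge3$.
\State Rescale $A$ and draw $L$ as in Lemma~\ref{lem:scale}. Set $T=L^{-p}$.
\Loop
\State Draw an envelope $R$ and run $\Thin(R,T)$.
\If{the output is nonempty}
\State Choose one of its points $(i,y)$ uniformly.
\State With probability $1/(2\phi(y))$, \Return $i$.\label{line:coin}
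\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Consider first the ideal version of Algorithm~\ref{alg:main}, conditioned on its first line.

\emph{Output law.} Given $R$, the chosen point has sub-probability law $\alpha(R)\,T\min\{y,R\}\,\nu$. Averaging over $R$ gives $T\bar\alpha\,\phi(y)\,y\,\nu$. By \eqref{eq:marks}, one round returns $i$ with probability
\[
 \tfrac12T\bar\alpha\,(A^p)_{ii}.
\]
The output therefore has law $\pi_p$.

\emph{The coin in line~\ref{line:coin}.} If $M$ is the number of points returned by $\Thin(R,T)$, then $\alpha(R)=\E[1/(1+M)\mid R]$. Repeatedly draw an envelope and run $\Thin(R,T)$, stopping with probability $1/(1+M)$. Then report heads with probability $\min\{1,R/y\}$. This is a coin of bias $\phi(y)$, and it uses $1/\bar\alpha$ expected calls.

Put $\alpha_\infty=(1-e^{-TZ})/(TZ)\ge1/(1+TZ)$. By \eqref{eq:ZR},
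\[
 \alpha_\infty\le\alpha(R)\le\alpha_\infty\max\{1,B/R\}.
\]
For $y\le B$, \eqref{eq:envelope} then gives
\[
 1-\phi(y)\le\E[\alpha(R)\mathbf 1_{R<B}]/\alpha_\infty\le\E[B/R]\le1/4.
\]
So Fact~\ref{fact:factory} supplies a coin of bias $2(1-\phi(y))$ from $O(1)$ expected flips. Draw $k\ge0$ with probability $2^{-k-1}$, and accept if $k$ flips of this coin are all heads. The acceptance probability is $\frac12\sum_k(1-\phi(y))^k=1/(2\phi(y))$.

\emph{Cost.} Drawing an envelope and running $\Thin(R,T)$ costs $O((1+TZ)^3Q)$ in expectation. This follows from Lemma~\ref{lem:thin}, \eqref{eq:envelope}, and $Z\ge\log^{-2p}n$. A round uses $O(1+TZ)$ expected calls, and the expected number of rounds is at most $2(1+TZ)/(TZ)$. By Wald's identity, the cost is $O(Q(1+TZ)^5/(TZ))$. Since $TZ=(\lambda/L)^p$, its expectation over $L$ is $O(Q)$ by Lemma~\ref{lem:scale}.

\emph{The real algorithm.} Stop after $n^D$ operations, where $D=C+3$, and output an arbitrary index if necessary. The ideal algorithm reaches this limit with probability $O(n^{2-D})$. The real and ideal executions separate before the limit with probability at most $n^{D-K}$. For $K\ge2D$, the total variation error is at most $n^{-C}$ and the extra expected cost is $O(1)$.
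\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\delta=n^{-2}$ and $G=\{i:A_{ii}\ge n^{-4}\tr A\}$. For every $i$,
\[
 (A_{ii}/\tr A)^p\le\pi_p(i)\le A_{ii}/\norm A\le nA_{ii}/\tr A .
\]
Thus $\pi_p(i)\ge n^{-4p}$ on $G$, and the complement of $G$ has mass at most $\delta$.

An \emph{attempt} runs part (ii) with $C=4p+2$. If the index lies in $G$, the attempt returns it with probability $1-2\delta$; in all other cases it fails. The probability $q(i)$ of returning $i$ satisfies
\[
 q(i)\le(1-2\delta)(1+\delta)\pi_p(i)\le(1-\delta)\pi_p(i),
\]
and the failure probability $\gamma$ is at most $4\delta$.

Make one attempt, and output its index if it succeeds. Otherwise read all of $A$, compute $\pi_p$, and sample from $(\pi_p-q)/\gamma$. The output has law exactly $\pi_p$, and the correction adds $O(1)$ expected queries.

To implement the correction, repeatedly draw $i\sim\pi_p$ and accept it with probability $1-q(i)/\pi_p(i)$. Further attempts on the stored matrix provide a coin of bias $q(i)$, to which Fact~\ref{fact:factory} applies. Each trial succeeds with probability $\gamma$ and uses $O(n/\delta)$ attempts on average. The correction is entered with probability $\gamma$, so its expected cost is polynomial.
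\end{proof}

\subsection{Optimality}

\begin{theorem}[Power sampling: Optimality]\label{thm:opt}
Fix $p>2$. Drawing $m\le n^{1/p}$ independent exact samples from $\pi_p$ requires $\Omega(mn^{2-2/p})$ expected queries in the worst case. For $m=1$, this holds even if total variation error $1/10$ is allowed.
\end{theorem}

\begin{proof}
Let $s=\lceil(3n)^{1/p}\rceil$. For $S\subseteq[n]$ of size $s$, let $A_S$ be the identity with its $S\times S$ block replaced by ones. Then $\pi_p(S)=s^p/(s^p+n-s)\ge3/4$. So $m$ exact samples all avoid $S$ with probability at most $4^{-m}$.

Suppose the algorithm makes $q$ expected queries on the identity. With probability at least $1/2$ over its coins it makes at most $2q$. Fix such coins, and draw $i_1,\dots,i_s$ independently and uniformly from $[n]$. Call a pair $\{a,b\}$ \emph{bad} if $i_a=i_b$, if the run queries $(i_a,i_b)$ or $(i_b,i_a)$, or if it outputs $i_a$ or $i_b$. Each pair is bad with probability at most
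\[
 x=(4q+(2m+1)n)/n^2,
\]
and this event is mutually independent of all but at most $2s$ of the others.

If $x\le1/(8s)$, then $x\le2x(1-2x)^{2s}$. Under this condition, the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} says that no pair is bad with probability at least $(1-2x)^{\binom s2}\ge e^{-2xs^2}$. In that event $S=\{i_1,\dots,i_s\}$ has size $s$, the run on $A_S$ equals the run on the identity, and its outputs avoid $S$.

Averaging over the coins gives $\frac12e^{-2xs^2}\le4^{-m}$, or $\frac12e^{-2xs^2}\le\frac14+\frac1{10}$ in the approximate case. Either inequality implies $x\ge m/(8s^2)$. The same conclusion holds if $x>1/(8s)$, because $m\le s$. Hence $q\ge mn^2/(32s^2)-mn=\Omega(mn^{2-2/p})$.
\end{proof}

\section{Non-Integer Powers}\label{sec:nonint}

We arrange $k+1$ random blocks around a cycle. Changing the sign of one block leaves the first $k$ spectral moments unchanged and alters the next one. A non-integer power depends on that moment, however large $k$ is. We show that for large $k$ the sign is hidden from any algorithm with a polynomial saving in queries.

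Fix $0<\eta<1/8$ and a multiple $k$ of $3$ with $k>60/\eta$. Constants in this section may depend on $k$. Set
\[
 m=\Bigl\lfloor\frac n{2k+2}\Bigr\rfloor,\qquad d=2\lceil m^{1-\eta}\rceil,\qquad \epsilon=\sqrt{\frac{d\log m}m}.
\]
Write $\pol(B)=(BB^\top)^{-1/2}B$, and let $I_S$ be the coordinate projection onto $S$.

Let $X=(X_1,\dots,X_k)$ be $m\times m$ matrices with independent $\mathcal N(0,1/m)$ entries. Let $P_0$ be an independent, uniformly random $d\times m$ matrix with orthonormal rows. Define
\[
 B_a=P_{a-1}X_a,\qquad P_a=\pol(B_a)\qquad(1\le a\le k).
\]
Given $P_0,X_1,\dots,X_{a-1}$, the matrix $B_a$ has independent $\mathcal N(0,1/m)$ entries, so $P_a$ is uniform. Starting from $RP_0$, with $R\in\SO(d)$, replaces every $P_a$ by $RP_a$.

Let $\Xi$ be an independent $d\times d$ matrix with independent $\mathcal N(0,m^{-4})$ entries. In \emph{experiment $R$}, an algorithm is given $P_0$ and
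\[
 Y=\pol(K),\qquad K=RP_kP_0^\top+\Xi ,
\]
and may then query $d^2$ entries of $X$ adaptively.

\begin{lemma}[The rotation is hidden]\label{lem:hidden}
For any such algorithm and any $R,R'\in\SO(d)$, the output laws in experiments $R$ and $R'$ have total variation distance $O(m^{-3})$.
\end{lemma}

\begin{proof}
Fix the algorithm's coins, and assume it never repeats a query. The idea is to absorb a small change of $R$ by rotating the entries that the algorithm has not seen.

\emph{Step 1: a good event.} Let $\mathcal G$ be the event that, for all admissible $a$ and all $S,T\subseteq[m]$ of size at most $2d$,
\begin{gather}
 \norm{X_a}\le3,\qquad\norm{B_aB_a^\top-I}=O(\epsilon),\label{eq:good1}\\
 \norm{P_aI_S},\ \norm{B_aX_a^\top I_S},\ \norm{I_SX_aI_T},\ \norm{I_SX_aX_{a+1}I_T}=O(\epsilon).\label{eq:good2}
\end{gather}
With suitable constants, $\Pr[\mathcal G^c]=O(e^{-d})$. Indeed, \eqref{eq:good1} is the standard bound on Gaussian singular values. Each $H\in\{P_a,B_aX_a^\top,X_a,X_aX_{a+1}\}$ has a law invariant under right multiplication by an orthogonal matrix $O$; for the second matrix, substitute $(P_{a-1}O,O^\top X_a)$ for $(P_{a-1},X_a)$. Hence $\Pr[|x^\top Hy|>s\norm H]\le2e^{-ms^2/2}$ for fixed unit vectors $x,y$. A union bound over the supports and over $1/4$-nets, comprising $e^{O(d\log m)}$ pairs, gives \eqref{eq:good2}.

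\emph{Step 2: transcripts.} Let $S_a$ and $T_a$ be the sets of rows and columns of $X_a$ that receive more than $d$ queries. Each has size at most $d$. After the algorithm stops, reveal these rows and columns in full and add them to the transcript. The matrix of revealed entries of $X_a$, with zeros elsewhere, is
\begin{equation}\label{eq:M}
 M_a=I_{S_a}X_a+X_aI_{T_a}-I_{S_a}X_aI_{T_a}+L_a,
\end{equation}
where $L_a$ holds the remaining queried entries. Call the transcript \emph{tame} if $\norm{L_a}\le3\epsilon$ for all $a$.

Suppose for the moment that $(P_0,Y)$ is independent of $X$. Consider the matrix of answers to those queries to $X_a$ that were among the first $d$ in both their row and their column. It contains $L_a$ as a submatrix. Its symmetric dilation is $\sum_t\gamma_tH_t$, where the $\gamma_t$ are fresh standard Gaussians, $H_t$ is determined by the past, and $\sum_tH_t^2\preceq\sigma^2I$ with $\sigma^2=d/m$. Such a sum in dimension $2m$ has largest eigenvalue at least $x$ with probability at most $2m\,e^{-x^2/(2\sigma^2)}$ \cite[Theorem 2.3]{Tro11}. So in this situation the transcript is tame with probability $1-O(m^{-3})$.

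Now take $R$ uniform in $\SO(d)$. Since $Y=R\pol(P_kP_0^\top+R^\top\Xi)$, the matrix $Y$ is uniform on a component of the orthogonal group, given $P_0$, $X$, and $\det Y$. Bounding each of the two components by the independent case gives
\begin{equation}\label{eq:tame}
 \E_{R\sim\SO(d)}\Pr\nolimits_R[\text{not tame}]=O(m^{-3}).
\end{equation}

On $\mathcal G$, a tame transcript satisfies
\begin{equation}\label{eq:Mbounds}
 \norm{M_a}=O(1),\qquad\norm{M_aB_a^\top}=O(\epsilon),\qquad\norm{M_aM_{a+1}M_{a+2}}=O(\epsilon).
\end{equation}
The first two bounds follow directly from \eqref{eq:good1}--\eqref{eq:M}. For the third, write each factor as $I_SX+XI_T+O(\epsilon)$ and expand. Each of the eight main terms contains two coordinate projections separated by exactly one or two consecutive matrices $X_b$. So \eqref{eq:good2} applies.

\emph{Step 3: moving the unseen entries.} Suppose $\fro{R-R'}\le1/m$. Fix $P_0$ and a value of $Y$, so that the transcript is a function of $X$ alone. We construct a map $X\mapsto X'$ that preserves the transcript and the Gaussian measure, and satisfies
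\begin{equation}\label{eq:transport}
 \fro{R'P_k(X')-RP_k(X)}\le m^{-10}\qquad\text{on $\mathcal G$, if the transcript is tame.}
\end{equation}

We define $X'_1,X'_2,\dots$ in turn. Put $\Delta_a=R'P_a(X')-RP_a(X)$. At stage $a$, abbreviate $P=RP_{a-1}(X)$, $P'=R'P_{a-1}(X')$, and $\Delta=P'-P$.

Choose measurably an orthogonal matrix $G$ with $P'G=P$ and $\fro{G-I}\le\sqrt2\fro\Delta$. To obtain it, complete $P$ and $P'$ to orthogonal matrices by blocks of rows $V$ and $V'$, chosen so that $VV'^\top$ is psd. Set $G=P'^\top P+V'^\top V$. Then $\fro{G-I}^2=\fro\Delta^2+\fro{V-V'}^2$. Apart from ones, $VV'^\top$ and $PP'^\top$ have the same singular values, so
\[
 \fro{V-V'}^2=2d-2\norm{PP'^\top}_1\le\fro\Delta^2.
\]

If $\norm{G-I}>1$, set $X'_a=X_a$. Otherwise, treat each column outside $T_a$ as follows. Let $J$ project onto its revealed coordinates, of which there are at most $2d$, and let $x\in\ker J$ be its unrevealed part. On the range of $J$, the operator $I+JGJ$ has least singular value at least $1$. Define $w$ in that range, and the new unrevealed part $x'$, by
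\[
 (I+JGJ)w=-J(G-I)x,\qquad x'=G(x+w)+w.
\]
Then $\norm w\le\norm{(G-I)x}$ and $Jx'=0$. Also
\[
 \norm{x'}^2+\norm w^2=\norm{x'-w}^2=\norm{x+w}^2=\norm x^2+\norm w^2.
\]
So $x\mapsto x'$ is a linear isometry of $\ker J$. It depends only on the transcript and on $X_1,\dots,X_{a-1}$. Under the Gaussian measure, the unrevealed entries are independent Gaussians given the transcript. The map therefore preserves their conditional law. It changes no revealed entry, so it also preserves the transcript.

Now assume $\mathcal G$ and tameness, and inductively that $\fro\Delta=O(1/m)$. For each column, $P'x'-Px=(P+P')w$, and $\norm{(P+P')J}=O(\epsilon)$ by \eqref{eq:good2}. Write $B=PX_a$ and $B'=P'X_a'$. Summing over columns gives
\[
 B'-B=\Delta M_a+E,\qquad
 \fro E\le O(\epsilon)\fro{(G-I)(X_a-M_a)}=O(\epsilon)\fro\Delta .
\]
By \eqref{eq:Mbounds}, $\fro{B'B'^\top-BB^\top}=O(\epsilon)\fro\Delta$. Both Gram matrices are $I+O(\epsilon)$ in spectral norm, and the inverse square root is Lipschitz in Frobenius norm near $I$. Hence
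\[
 \fro{\Delta_a-\Delta_{a-1}M_a}=O(\epsilon)\fro{\Delta_{a-1}}.
\]
This continues the induction. Three applications, with \eqref{eq:Mbounds}, give $\fro{\Delta_{a+3}}=O(\epsilon)\fro{\Delta_a}$. Thus $\fro{\Delta_k}=O(\epsilon^{k/3}/m)$, which proves \eqref{eq:transport}.

\emph{Step 4: comparing the experiments.} Let $\varphi\in[0,1]$ be a function of $P_0$, $K$, and the transcript, vanishing on transcripts that are not tame. Let $\psi$ be the density of $\Xi$. Then
\[
 \E_R\varphi=\E_{P_0}\int\E_X\bigl[\varphi\cdot\psi(K-RP_k(X)P_0^\top)\bigr]\,dK,
\]
where the inner expectation is over Gaussian $X$ with $P_0$ and $K$ fixed. In the formula for $R'$, substitute $X'$ for $X$. This changes neither $\varphi$ nor the measure. For $\fro D\le m^{-10}$ we have
\[
 \psi(\xi-D)\ge\psi(\xi)\bigl(1-m^{-6}(1+\fro\xi)\bigr).
\]
Since $\E\fro\Xi\le1$, \eqref{eq:transport} gives $\E_{R'}\varphi\ge\E_R\varphi-\Pr[\mathcal G^c]-2m^{-6}$.

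Any two elements of $\SO(d)$ are joined by at most $m^2$ steps of Frobenius length at most $1/m$. Therefore $|\E_R\varphi-\E_{R'}\varphi|=O(m^{-4})$ for all $R,R'$. Taking $\varphi$ to be the indicator of tameness and using \eqref{eq:tame}, we find that $\Pr_R[\text{not tame}]=O(m^{-3})$ for every $R$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonint}]
Put $X_{k+1}=P_0^\top Y^\top P_0$. Let $W_\pm$ be the symmetric matrix with $(k+1)\times(k+1)$ blocks that has $X_a$ in position $(a,a+1)$ for $a\le k$, has $\pm X_{k+1}$ in position $(k+1,1)$, and is zero apart from these blocks and their transposes. Our input is
\[
 A=(I+\theta W_+)\oplus(I+\theta W_-)\oplus I_{n'},\qquad n'=n-2(k+1)m.
\]
On $\mathcal G$ we have $\norm{W_\pm}\le6$. Choose a constant $\theta_0\le1/24$ such that $|(1+z)^p-1|\le1/2$ for all complex $|z|\le12\theta_0$. For real $|\theta|\le\theta_0$, the matrix $A$ satisfies the promise on $\mathcal G$.

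Working in experiment $I$, define
\[
 t_\pm=\tr(I+\theta W_\pm)^p,\qquad
 F(\theta)=\E\Bigl[\mathbf 1_{\mathcal G}\,\frac{t_+-t_-}{t_++t_-+n'}\Bigr].
\]
The fraction is the $\pi_p$-mass of the first summand of $A$ minus that of the second. The function $F$ is analytic and bounded by $1$ on the disk $|\theta|\le2\theta_0$. We show that it is not too small on the real axis.

Among closed walks of length at most $k+1$ on the $(k+1)$-cycle, only the $2(k+1)$ full circuits cross the last edge an odd number of times. So the Taylor coefficient of $\theta^{k+1}$ in $F$ is
\begin{equation}\label{eq:coefficient}
 \frac{4(k+1)}n\binom p{k+1}\E\bigl[\mathbf 1_{\mathcal G}\tr(X_1\cdots X_{k+1})\bigr].
\end{equation}
The binomial coefficient is nonzero because $p$ is not an integer.

We have $P_0X_1\cdots X_k=DP_k$, where $D=(B_1B_1^\top)^{1/2}\cdots(B_kB_k^\top)^{1/2}$. On $\mathcal G$, $\norm{D-I}\le1/2$. Since $KY^\top=(KK^\top)^{1/2}$ is psd,
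\[
 \tr(X_1\cdots X_{k+1})=\tr\bigl(D(K-\Xi)Y^\top\bigr)
 \ge\tfrac12\norm K_1-\tfrac32\norm\Xi_1
 \ge\tfrac12\fro{P_kP_0^\top}^2-2\norm\Xi_1 .
\]
Here $\E\fro{P_kP_0^\top}^2=d^2/m$, $\fro{P_kP_0^\top}^2\le d$, and $\E\norm\Xi_1\le1$. Thus \eqref{eq:coefficient} has magnitude $\Omega(m^{-2\eta})$.

The Taylor polynomial of $F$ of degree $\lceil\log_2m\rceil$ is within $1/m$ of $F$ on $[-\theta_0,\theta_0]$. Markov's inequality for a polynomial $g$ on this interval states that $\max|g'|\le(\deg g)^2\max|g|/\theta_0$. Applying it $k+1$ times, we find a real $\theta$ in the interval with
\[
 |F(\theta)|=\Omega\bigl(m^{-2\eta}/\log^{2k+2}m\bigr),\qquad\text{and so}\qquad |F(\theta)|\ge m^{-3\eta}.
\]

Fix this $\theta$. Suppose a sampler has error at most $n^{-4\eta}$ and makes at most $n^{2-6\eta}$ expected queries on every promised input. Run it on $A$, stopping after $d^2$ queries. Each query to $A$ needs at most one query to $X$. On $\mathcal G$, the run is cut short with probability $O(n^{-4\eta})$.

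Report $+1$ or $-1$ if the sample lies in the first or second summand, respectively, and $0$ otherwise. In experiment $I$ the expected report is $F(\theta)+O(n^{-4\eta})$. Since $d$ is even, $-I\in\SO(d)$. Experiment $-I$ has the law of experiment $I$ with $Y$ negated, which swaps the two summands. Its expected report is therefore $-F(\theta)+O(n^{-4\eta})$. This contradicts Lemma~\ref{lem:hidden}. As $\eta$ was arbitrarily small, the theorem follows.
\end{proof}

\section{Application: Schatten Norm Approximation}

\begin{theorem}[Schatten norm approximation]\label{thm:schatten}
Fix an integer $p\ge3$ and let $0<\epsilon\le1/2$. For any nonzero psd $A$, one can estimate $\tr(A^p)$ within a factor $1\pm\epsilon$, with probability at least $2/3$, at expected cost $O(n^{2-2/p}/\epsilon^2)$. Any algorithm with this guarantee needs $\Omega(n^{2-2/p})$ expected queries.
\end{theorem}

\begin{proof}
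We use the notation of Section~\ref{sec:alg}. If $\epsilon<1/n$, compute the trace exactly. Otherwise apply Lemma~\ref{lem:scale}. For a large constant $C$, we have $\lambda/C\le L\le C\lambda$ with probability at least $0.9$. Set $R=2(CL)^r$ and $T=L^{-p}$.

On this event $R\ge B$. So $\Thin(R,T)$ has expected cost $O(Q)$, and the number of points it returns is Poisson with mean $TZ=\Theta(1)$. Average this count over $O(1/\epsilon^2)$ calls, divide by $T$, and undo the rescaling. By Chebyshev's inequality the estimate is accurate with probability at least $0.9$. Stopping after a large constant times $Q/\epsilon^2$ operations loses at most another $0.1$ in probability, and passing to the real subroutines loses $o(1)$.

For the lower bound, use the matrices $A_S$ from Theorem~\ref{thm:opt}. Since $\tr(A_S^p)\ge4n-s>3n$, an estimator distinguishes $A_S$ from the identity with advantage at least $1/3$. If it makes $q$ expected queries on the identity, it meets an off-diagonal entry of a uniformly random block $S\times S$ with probability at most $qs^2/n^2$. Hence $q\ge n^2/(3s^2)$.
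\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:quad}}\label{app:quad}

We keep the notation of Section~\ref{sec:alg}, and $A$ is normalized. Let $t=n^{-c_0}$ for a small constant $c_0>0$ chosen at the end. Write $x\lesssim y$ if $x\le t^{-C}y$ for some $C$ depending only on $p$. For large $n$ this absorbs constants and logarithms.

We use Bernstein's inequality for vectors \cite{Pin94}. If $\zeta_j$ are independent centered vectors with $\norm{\zeta_j}\le b$ and $\sum_j\E\norm{\zeta_j}^2\le\sigma^2$, then
\[
 \Pr\Bigl[\norm[\Big]{\sum_j\zeta_j}\ge x\Bigr]\le2\exp\Bigl(-\frac{x^2}{2\sigma^2+2bx/3}\Bigr).
\]
In particular, $\norm{\sum_j\zeta_j}^2\lesssim\sigma^2+b^2$ w.h.p.

\begin{lemma}\label{lem:core}
Suppose $n^{-2}\le\mu\le1$, $\norm u\le1$, and $f(u)\le\mu^r$. There is an unbiased estimate $\hat f$ of $f(u)$ with $|\hat f|\le n^{O(1)}$ always and $|\hat f-f(u)|\lesssim\mu^{r+1}$ w.h.p. Its expected cost is $O(tQ\log n)$ plus a term $\lesssim n^{p/(p+1)}\mu^{-p}+n\mu^{-r}$.
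\end{lemma}

\begin{proof}
We apply $A^2$ repeatedly, each time by sampling columns. Set $k=\lceil\mu^{-r}+tN\rceil$.

\emph{Step 1: pilot weights.} Given a vector $w$, draw $k$ indices $l$ with probabilities $w_l^2/\norm w^2$ and average the vectors $a_l\norm w^2/w_l$. (The zero vector maps to zero.) The result has mean $Aw$ and covariance at most $\norm w^2A^2/k$. Its expected squared norm is at most $(1+N/k)\norm w^2\le(2/t)\norm w^2$.

Iterate this $b\le r$ times from $u$. The errors made in different iterations are uncorrelated, and $(A^{2l})_{jj}\le h_j$ for $l\ge1$. So coordinate $j$ has mean $(A^bu)_j$ and variance $O(t^{1-r}h_j/k)$. Coordinatewise medians of $O(\log n)$ runs give numbers $z_{bj}$ with $|z_{bj}-(A^bu)_j|^2\le t^{-r}h_j/k$ w.h.p., at cost $O(nk\log n)$. Define
\[
 \omega_j=\min\Bigl\{1,\ t^{r+1}k\sum_{b=1}^rz_{bj}^2\Bigr\}.
\]
Then, w.h.p.,
\begin{equation}\label{eq:pilot}
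 \sum_j\omega_j=O(k),\qquad
 (A^bu)_j^2\lesssim\mu^r(\omega_j+th_j)\quad\text{if }\omega_j<1\text{ and }1\le b\le r.
\end{equation}

\emph{Step 2: one multiplication by $A^2$.} Let a vector $v$ and a parameter $\tau>0$ be given, and write $y=Av$. If $l$ is drawn with probability $v_l^2/\norm v^2$, then $A_{jl}\norm v^2/v_l$ has mean $y_j$ and second moment at most $A_{jj}\norm v^2$.

For each level $0\le\ell<\ell_*=\lceil\log_2n\rceil$, let $y_{j\ell}$ be an estimate of $y_j$ with error at most $(2^{-\ell}\tau)^{1/2}$ w.h.p. Using a median of means, or exact evaluation if that is cheaper, it costs
\[
 O\bigl(\min\{n,\ (1+2^\ell A_{jj}\norm v^2/\tau)\log n\}\bigr).
\]
These estimates are computed only when needed. Let $\rho_j=2^{-\ell}$ for the first $\ell$ with $|y_{j\ell}|\ge2(2^{-\ell}\tau)^{1/2}$, taking $\ell=\ell_*$ if there is none. Then $\rho_j\ge1/(2n)$ always, and w.h.p.
\begin{equation}\label{eq:rho}
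 \rho_j\le y_j^2/\tau+1/n,\qquad y_j^2\le18\tau\rho_j\quad\text{if }\rho_j<1.
\end{equation}

We flip a coin of bias $\rho_j$ by going through the levels in order. Report heads on reaching the level that defines $\rho_j$. After each earlier level, stop and report tails with probability $1/2$. Level $\ell$ is reached with probability at most $2^{-\ell}$. So all $n$ coins together cost $\lesssim n+\sqrt Q\norm v^2/\tau$ in expectation.

Select $j$ if this coin is heads, if an independent coin of bias $\omega_j$ is heads, or if $j$ appears in a fresh run of $\Hits(t)$. Given all the estimates, the selections are independent, with probabilities
\[
 q_j=1-(1-\rho_j)(1-\omega_j)e^{-th_j}\ge\max\{\rho_j,\ \omega_j,\ th_j/2\}.
\]
For each selected $j$, read $a_j$ and compute $y_j$ and $q_j$, at cost $O(n\log n)$. By \eqref{eq:pilot} and \eqref{eq:rho}, the expected number selected is $O(k+\norm{Av}^2/\tau)$. Output
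\[
 v^+=\sum_{j\text{ selected}}\frac{y_j}{q_j}\,a_j=A^2v+A\xi,\qquad
 \xi_j=y_j\Bigl(\frac{\mathbf 1_{j\text{ selected}}}{q_j}-1\Bigr).
\]

Whether or not the estimates are accurate, the $\xi_j$ are conditionally independent and centered, and $\norm{v^+}\le2n\norm v$. If $q_j=1$, then $\xi_j=0$. Otherwise \eqref{eq:rho} gives
\[
 \E\xi_j^2\le y_j^2/q_j\le\min\{18\tau,\ 2y_j^2/(th_j)\},\qquad \xi_j^2\le18\tau/q_j.
\]
In particular $\norm{\xi_ja_j}^2\le36\tau/t$, and $\xi_j^2(A^bu)_j^2\lesssim\tau\mu^r$ by \eqref{eq:pilot}. Also $\sum_j\norm{A^{r/2}a_j}^2=\tr(A^p)\le1$. Bernstein's inequality now gives, w.h.p.\ and for $1\le b\le r$,
\begin{equation}\label{eq:step}
 \norm{A\xi}^2\lesssim\norm{Av}^2+\tau,\qquad
 f(A\xi)\lesssim\tau,\qquad
 \langle A^bu,\xi\rangle^2\lesssim\tau\bigl(\norm{A^bu}^2+\mu^r\bigr).
\end{equation}

\emph{Step 3: iteration.} Let $S=\lfloor r/2\rfloor$ and $v_0=e_0=u$. For $s=1,\dots,S$, apply Step 2 to $v_{s-1}$ with $\tau_s=\mu^{r+2s}$. This gives $v_s=A^2v_{s-1}+e_s$, where $e_s=A\xi^{(s)}$. We claim that, w.h.p.,
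\begin{equation}\label{eq:induction}
 \norm{A^be_s}^2\lesssim\mu^{2s+\min\{2b,r\}}\qquad\text{for all }b\ge0.
\end{equation}
By H\"older's inequality and $\norm A\le1$, it suffices to check $b=0$ and $b=r/2$. For $s=0$ these cases are the hypotheses.

Suppose the claim holds for all indices below $s$. Since $v_{s-1}=\sum_{l<s}A^{2(s-1-l)}e_l$ and $2s\le r$, we get
\begin{equation}\label{eq:iterates}
 \norm{v_{s-1}}^2\lesssim\mu^{2s-2},\qquad\norm{Av_{s-1}}^2\lesssim\mu^{2s}.
\end{equation}
The first two bounds in \eqref{eq:step} then prove the claim for $s$. The same expansion gives $\norm{v_S}^2\lesssim\mu^{2S}$. By \eqref{eq:iterates}, each step costs $O(tQ\log n)$ plus a term $\lesssim\sqrt Q\mu^{-p}+n\mu^{-r}$. This is within the stated bound, as $\sqrt Q\le n^{p/(p+1)}$.

The variable $u^\top A^{r-2S}v_S$ is unbiased for $f(u)$, with error
\[
 \sum_{s=1}^S\langle A^{r-2s+1}u,\ \xi^{(s)}\rangle .
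\]
By \eqref{eq:step} and \eqref{eq:induction}, the square of the $s$th term is
\[
 \lesssim\mu^{r+2s+\min\{2r-4s+2,\ r\}}\le\mu^{2r+2},
\]
because $2\le2s\le r$. If $r$ is even, output $u^\top v_S$.

\emph{Step 4: odd $r$.} It remains to estimate $u^\top Av$, where $v=v_S$ and $\norm v^2\lesssim\mu^{r-1}$. We may assume $u,v\ne0$. Draw $(i,j)$ with probability
\[
 w_{ij}=\frac12\left(\frac{u_i^2v_j^2}{\norm u^2\norm v^2}+\frac{A_{ii}A_{jj}}{(\tr A)^2}\right).
\]
The estimate $u_iA_{ij}v_j/w_{ij}$ is unbiased and has second moment at most $2N\norm v^2$. Its magnitude is at most $\sqrt Q\norm v$, by the AM--GM inequality and $A_{ij}^2\le A_{ii}A_{jj}$. The average of
\[
 M=\lceil N\mu^{-p-1}+\sqrt Q\mu^{-p}\rceil
\]
copies therefore has error $\lesssim\mu^{(r-1)/2}\mu^{(p+1)/2}=\mu^{r+1}$ w.h.p. If $M>n^2$, compute $u^\top Av$ exactly instead. The cost is within the stated bound, since
\[
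 \min\{n^2,N\mu^{-p-1}\}\le(n^2)^{\frac1{p+1}}(N\mu^{-p-1})^{\frac p{p+1}}=n^{p/(p+1)}\mu^{-p}.
\]
For either parity, $|\hat f|\le n(2n)^S$ always.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
(a) Put $x=\max\{1,\norm u^2/(NF)\}$. If $x>n$, compute $f(u)$ exactly at cost $O(n^2)$, which is within \eqref{eq:quadcost}.

Otherwise, write the error bound of Lemma~\ref{lem:core} as $\Gamma\mu^{r+1}$, where $\Gamma=t^{-O(1)}$. Apply that lemma with
\[
 u'=u/\sqrt{xNF},\qquad \mu=(100\Gamma xN)^{-1/(r+1)}.
\]
For small $c_0$ we have $\mu\ge n^{-2}$ and $100\Gamma\mu\le1$. Then $\norm{u'}\le1$ and $f(u')\le1/(xN)=100\Gamma\mu^{r+1}\le\mu^r$, as required. After multiplying the estimate by $xNF$, its error is at most $F/100$ w.h.p.

The cost is $O(tQ\log n)$ plus a term
\[
 \lesssim x^\beta\bigl(n^{p/(p+1)}N^\beta+nN^{r/(r+1)}\bigr)
 =x^\beta\bigl(n^{2-2p/(p^2-1)}+QN^{-1/(p-1)}\bigr).
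\]
Both terms in parentheses are smaller than $Q$ by a power of $n$ that depends only on $p$. Choosing first $c_0$ and then $c$ small enough proves (a), with a factor $\log n$ to spare.

(b) Start with $F=\norm u^2\ge f(u)$. If $F<\theta$, certify $f(u)<\theta$. Otherwise compute $\hat f$ by (a). If $\hat f>F/4$, return $F$; then $f(u)\ge F/5$. If $\hat f\le F/4$, then $f(u)\le F/2$, so halve $F$ and repeat.

Every call to (a) has $F\ge\max\{f(u),\theta\}$. There are $O(\log n)$ calls with $F\ge\norm u^2/N$, and the cost bounds of the other calls form a geometric series. This gives the stated cost.
\end{proof}

\end{document}
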